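\documentclass[12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\mP}{\mathbf{P}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Sharp bounds on the list chromatic number of $G(n,r,s)$ graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The graph $G(n,r,s)$ joins two $r$-subsets of an $n$-set when they share exactly $s$ elements. We prove that for all fixed $s \geq 0$ and $r \geq 2s+2$ its list chromatic number is
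$$
(1+o(1))\frac{r-2s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n,
$$
which closes the gap between recent lower and upper bounds of Koshelev. For the Kneser graphs $G(n,r,0)$ we find the order of the list chromatic number in the whole range $2 \leq r < n/2$, and its asymptotics for $r = o(n)$. In particular, for $r \geq n/3$ the order is $k\ln(n/k)$, where $k = n-2r$.
\end{abstract}

\section{Introduction}

Let $n > r > s \geq 0$ be integers and write $[n] = \{1,\dots,n\}$. The vertices of the generalized Johnson graph $G(n,r,s)$ are the $r$-subsets of $[n]$, and its edges are the pairs $A,B$ with $|A\cap B| = s$. For $s = 0$ this is the Kneser graph, whose chromatic number is $n-2r+2$ for $n \geq 2r$ by the theorem of Lov\'asz~\cite{Lovasz1978}.

Our subject is the \emph{list chromatic number} $\chi_L(G)$, which goes back to Vizing~\cite{Vizing} and to Erd\H{o}s, Rubin and Taylor~\cite{ERT}. It is the smallest $K$ with the following property: however each vertex $v$ is given a list $L(v)$ of $K$ colors, there is a proper coloring in which every vertex takes a color from its own list.

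Suppose first that $r$ and $s$ are fixed. For $r \leq 2s+1$ it is known that $\chi_L(G(n,r,s)) = \Theta(n^{r-s})$ (see~\cite{Kosh}). For larger $r$, Zakharov~\cite{Zakh} obtained the bound $O(n^{s+1}\ln n)$, and Koshelev~\cite{Kosh} recently proved the following.

\begin{theorem}[\cite{Kosh}]\label{old_gnrs}
Fix $s \geq 1$ and $r \geq 2s+3$. Then
$$
(1-o(1))\frac{r-2s-1}{8\ln 2\,\binom{r}{s+1}}\binom{n}{s+1}\ln n \leq \chi_L(G(n,r,s)) \leq (1+o(1))\frac{r-s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
The upper bound holds for all fixed $s \geq 0$ and $r \geq 2s+2$.
\end{theorem}

For Kneser graphs one also lets $r$ grow with $n$. Here Bulankina and Kupavskii~\cite{BulKup} gave a general upper bound.

\begin{theorem}[\cite{BulKup}]\label{old_up}
If $n \geq 2r$, then $\chi_L(G(n,r,0)) \leq n\ln\frac{n}{r}+n$.
\end{theorem}

They showed that this order is correct for $2 \leq r \leq n^{1/2-\eps}$. Inozemtsev and Kupavskii~\cite{InKup} proved the lower bound $\left(\frac{r-2}{8r}-\frac{\eps}{2}\right)n\ln n$ for $3 \leq r \leq \sqrt{n/(1+\eps)}$ and large $n$, and Koshelev~\cite{Kosh} proved the lower bound $\frac{n}{120}\ln\frac{en}{r}$ for $n \geq 1000$ and $4\ln n \leq r \leq n/20$. Together with Lov\'asz's theorem, these results give the order $n\ln(en/r)$ for $2 \leq r \leq (1/2-\eps)n$. They do not determine the order when $r/n \to 1/2$.

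Our first result improves both sides of Theorem~\ref{old_gnrs} to the exact asymptotics. It also covers the cases $r = 2s+2$ and $s = 0$.

\begin{theorem}\label{main_gnrs}
Fix integers $s \geq 0$ and $r \geq 2s+2$. Then
$$
\chi_L(G(n,r,s)) = (1+o(1))\frac{r-2s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
\end{theorem}

The second result applies to all Kneser graphs other than complete graphs ($r=1$) and matchings ($n=2r$). Put
$$
\Phi(n,r) = \frac{\ln\binom{n-r-1}{r-1}}{\ln\frac{n}{n-r}} .
$$

\begin{theorem}\label{main_kg}
There is an absolute constant $C$ such that for all $2 \leq r < n/2$ we have
$$
(1-o(1))\,\Phi(n,r) \leq \chi_L(G(n,r,0)) \leq C\,\Phi(n,r),
$$
where $o(1)$ tends to zero as $n \to \infty$, uniformly in $r$. Moreover, if $2 \leq r = o(n)$, then
$$
\chi_L(G(n,r,0)) = (1+o(1))\,\Phi(n,r) = (1+o(1))\,\frac{r-1}{r}\,n\ln\frac{n}{r}.
$$
\end{theorem}

The order of $\Phi(n,r)$ is $n\ln(n/r)$ for $r \leq n/3$, and it is $k\ln(n/k)$ for $r \geq n/3$, where $k = n-2r$. Thus Theorem~\ref{old_up} ceases to be tight when $k = o(n)$. In that range $\Phi(n,r)$ is asymptotic to $\log_2 d$, where $d = \binom{n-r}{r}$ is the degree, and the lower bound already follows from a general theorem of Saxton and Thomason~\cite{ST}. The new part there is the upper bound, which we state separately. We make no attempt to optimize its constant.

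\begin{theorem}\label{main_half}
Let $k \geq 1$, $r \geq 60k$ and $n = 2r+k$. Then
$$
\chi_L(G(n,r,0)) \leq \left\lceil 4\cdot 10^7\, k\ln\frac{en}{k}\right\rceil .
$$
\end{theorem}

For example, the odd graph $G(2r+1,r,0)$ has list chromatic number $\Theta(\ln r)$. The best earlier upper bound that we know of is $O(r/\ln r)$, which holds for all triangle-free graphs of degree $r+1$ (see~\cite{Molloy}). Alon and Krivelevich~\cite{AK} conjectured that a bound logarithmic in the degree holds for every bipartite graph, but this was recently disproved by Yu and Yu~\cite{YuYu}. So Theorem~\ref{main_half} cannot be deduced from the degree and the fractional chromatic number alone.

We do not determine the leading constant for Kneser graphs with $r = \Theta(n)$, nor for fixed $r \leq 2s+1$.

The paper is organized as follows. Section~2 states the auxiliary results, and Section~3 proves them. Section~4 contains the lower bounds and Section~5 the upper bounds.

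\section{Auxiliary results}

We write $e(U)$ for the number of edges spanned by a vertex set $U$, and $\alpha(G)$ for the independence number. We use the standard inequality $\sum_{i \leq m}\binom{N}{i} \leq (eN/m)^m$, valid for real $0 < m \leq N$. We also need the following theorem of Frankl and F\"uredi, whose case $s=0$ is the Erd\H{o}s--Ko--Rado theorem.

\begin{theorem}[\cite{FrFu}]\label{FF}
Fix $s \geq 0$ and $r \geq 2s+2$. For all large $n$ we have $\alpha(G(n,r,s)) = \binom{n-s-1}{r-s-1}$.
\end{theorem}

The lower bounds rest on supersaturation. For $r \geq 2s+3$ and families of size at least $(1+\eps)\alpha(G(n,r,s))$, the next lemma is due, up to a constant factor, to Kupavskii and Shubin~\cite{KupSh}. We give a short proof that needs no condition on $r$ and $s$.

\begin{lemma}\label{supersat}
Let $\alpha = \alpha(G(n,r,s))$. Every vertex set $U$ of $G(n,r,s)$ with $|U| \geq \alpha$ satisfies
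$$
e(U) \geq \frac{(|U|-\alpha)^2}{4\cdot 16^{r-s}\binom{n}{s}} .
$$
\end{lemma}

For growing $r$ we use the usual spectral estimate, in the form that appears in~\cite{Kosh}.

\begin{lemma}\label{spectral}
Let $n \geq 2r$, $\alpha = \binom{n-1}{r-1}$ and $\lambda = \binom{n-r-1}{r-1}$. Every vertex set $U$ of $G(n,r,0)$ satisfies $e(U) \geq \frac{\lambda}{2\alpha}|U|(|U|-\alpha)$.
\end{lemma}

Supersaturation yields containers by the algorithm of Kleitman and Winston~\cite{KW}.

\begin{definition}
Let $G$ be a graph on $N$ vertices, and let $0 < a < N$ and $D > 0$. We call $G$ \emph{$(a,D)$-supersaturated} if $e(U) \geq \frac{D}{2a}|U|^2$ whenever $|U| > a$. Taking $U = V(G)$ shows that this forces $D \leq a$.
\end{definition}

\begin{lemma}\label{containers}
Let $G$ be an $(a,D)$-supersaturated graph on $N$ vertices, and let $1+\frac{a}{D}\ln\frac{N}{a} \leq f \leq N$. Then there is a collection $\cC$ of at most $(eN/f)^f$ vertex sets, each of size at most $a+f$, such that every independent set is contained in a member of $\cC$.
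\end{lemma}

The last lemma is the main tool for Theorem~\ref{main_half}. It provides a random independent set of the Kneser graph that is exponentially unlikely to miss a well-separated family. Let $n = 2r+k$ with $k \geq 1$, and write $\overline{A} = [n]\setminus A$. For $r$-sets $A$ and $B$ put
$$
\dist(A,B) = \frac{1}{k}\min\left\{|A\triangle B|,\ |A\triangle\overline{B}|\right\}.
$$
For distinct integers $a,b \geq 0$ let $h(a,b)$ be the largest $h$ with $\lfloor a/2^h\rfloor \neq \lfloor b/2^h\rfloor$, that is, the position of the highest binary digit in which they differ. Given $a$ and $h$, there are exactly $2^h$ integers $b$ with $h(a,b) = h$. Also, $a \leq a' < b$ implies $h(a,b) \geq h(a',b)$. Put
$$
R_h = 1200(h+1)^3 .
$$

\begin{definition}
A family $(A_a)_{a\in J}$ of $r$-sets, indexed by a finite set $J$ of nonnegative integers, is \emph{sparse} if $\dist(A_a,A_b) > R_{h(a,b)}$ for all distinct $a,b \in J$.
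\end{definition}

Every subfamily of a sparse family, with the inherited indices, is sparse.

\begin{lemma}\label{process}
Let $k \geq 1$, $r \geq 60k$ and $n = 2r+k$. There is a random sequence $I_0,I_1,\dots$ of vertex sets of $G(n,r,0)$ with the following properties.
\begin{enumerate}
\item If $|t-t'| \leq 1$, then no vertex of $I_t$ is adjacent to a vertex of $I_{t'}$.
\item For each residue $i$, the random sets $I_t$ with $t \equiv i \pmod 3$ are mutually independent.
\item For every $t$ and every sparse family $(A_a)_{a\in J}$ we have
$$
\mP(A_a \notin I_t \text{ for all } a \in J) \leq e^{-|J|/96}.
$$
\end{enumerate}
\end{lemma}

\section{Proof of auxiliary results}

\subsection{Proof of Lemma \ref{supersat}}

\begin{proof}
We use the random partition argument familiar from set-pair inequalities. Take a maximal matching in the subgraph induced by $U$. The unmatched vertices form an independent set, so the matching has $\nu \geq (|U|-\alpha)/2$ edges. Write each of them as an ordered pair $(A,B)$.

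Say that $X \subset [n]$ \emph{splits} $(A,B)$ if $A\setminus B \subset X$ and $(B\setminus A)\cap X = \varnothing$. A uniformly random $X$ does so with probability $4^{-(r-s)}$. Hence we can fix an $X$ that splits at least $4^{-(r-s)}\nu$ edges of the matching.

For an $s$-set $S$ let $\nu_S$ be the number of split edges with $A\cap B = S$. If $(A,B)$ and $(A',B')$ are two of them, possibly equal, then $A\cap B' = S$. This gives $\nu_S^2$ distinct edges inside $U$, and different sets $S$ give different edges. By the Cauchy--Schwarz inequality,
$$
e(U) \geq \sum_S \nu_S^2 \geq \frac{\nu^2}{16^{r-s}\binom{n}{s}} \geq \frac{(|U|-\alpha)^2}{4\cdot 16^{r-s}\binom{n}{s}}. \qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{spectral}}

\begin{proof}
The Kneser graph has $N = \frac{n}{r}\alpha$ vertices, degree $d = \frac{n-r}{r}\lambda$ and least eigenvalue $-\lambda$ (see~\cite{Lovasz1979}). Decompose the indicator vector of $U$ into a constant vector and a vector orthogonal to the constants. This gives
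$$
2e(U) \geq \frac{d}{N}|U|^2-\lambda\left(|U|-\frac{|U|^2}{N}\right) = \frac{\lambda}{\alpha}|U|(|U|-\alpha). \qedhere
$$
\end{proof}

\subsection{Proof of Lemma \ref{containers}}

\begin{proof}
Fix an order of the vertices. Given an independent set $I$, start with $U = V(G)$ and $F = \varnothing$. While $|U| > a$, let $v$ be the first vertex of largest degree in $G[U]$, and remove it from $U$. If $v \in I$, also add $v$ to $F$ and remove its neighbors from $U$. At the end $I \subset U\cup F$ and $|U| \leq a$. Running the procedure with the final set $F$ in place of $I$ produces the same steps, so $F$ determines $U$.

The vertex $v$ has degree at least $D|U|/a$ in $G[U]$. Thus each addition to $F$ multiplies $|U|$ by at most $e^{-D/a}$. Since $|U| > a$ just before the last addition, $|F| \leq 1+\frac{a}{D}\ln\frac{N}{a} \leq f$. The sets $U\cup F$ form the required collection.
\end{proof}

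\subsection{Proof of Lemma \ref{process}}

\begin{proof}
The construction is based on random monotone formulas in the spirit of Talagrand~\cite{Tal}, with clauses of many different widths.

\medskip\noindent\emph{Step 1: a random family of sets.} For $0 \leq j \leq n$ put $\ell_j = 60(j+1)^2$ and $z_j = e^{1/(k\ell_j)}-1$. Let $\mu_j$ be the measure that gives each $T \subset [n]$ the mass $z_j^{|T|}(1+z_j)^{-r}$. By the binomial theorem, the power set $2^Y$ of any $Y \subset [n]$ has measure
\begin{equation}\label{eq:mu}
\mu_j(2^Y) = \exp\left(\frac{|Y|-r}{k\ell_j}\right).
\end{equation}
Put $\mu = 10\sum_{j=0}^n\mu_j$. Form a random family $\cP$ by including each $T \subset [n]$ independently with probability $1-e^{-\mu(\{T\})}$. Call a set $Y$ \emph{free} for $\cP$ if it contains no member of $\cP$. Subsets of a free set are free, and
\begin{equation}\label{eq:free}
\mP(Y_1,\dots,Y_q \text{ are free}) = \exp\left(-\mu\left(2^{Y_1}\cup\dots\cup 2^{Y_q}\right)\right).
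\end{equation}
In particular, an $r$-set $A$ is free with probability $p = e^{-10(n+1)}$. Since $e^x \leq 1+2x$ on $[0,1]$ and $\sum_j 1/\ell_j < 1/30$, its complement satisfies
\begin{equation}\label{eq:compl}
\mP(\overline{A} \text{ is free}) = \exp\Big(-10\sum_{j=0}^n e^{1/\ell_j}\Big) \geq p\,e^{-2/3} \geq \frac{p}{2}.
\end{equation}

Let $|Y| \geq r$ and $0 \leq h \leq n$. Then $\mu_j(2^Y) \geq 1$ for all $j$, so \eqref{eq:free} gives the following implication:
\begin{equation}\label{eq:cond}
\mu_j\Big(2^Y\cap\bigcup_{i=1}^q 2^{Y_i}\Big) \leq \frac12 \ \text{ for all } j \leq h
\quad\Longrightarrow\quad
\mP(Y \text{ is free}\mid Y_1,\dots,Y_q \text{ are free}) \leq e^{-5(h+1)}.
\end{equation}

\medskip\noindent\emph{Step 2: free sets in a sparse family.} Fix a sparse family $(A_a)_{a\in J}$ and put
$$
\sigma = \sum_{h\geq 0}2^h e^{-5(h+1)} < \frac{1}{100}.
$$
Let $a \neq b$ be in $J$ and $h = h(a,b)$. Note that $h \leq n$, because $R_h < \dist(A_a,A_b) \leq n$. If $Y \in \{A_a,\overline{A_a}\}$ and $Y' \in \{A_b,\overline{A_b}\}$, then $|Y\triangle Y'| > kR_h$, and so
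$$
|Y\cap Y'|-r \leq k-\frac{kR_h}{2} \leq -\frac{kR_h}{4}.
$$
Since $R_h/(4\ell_h) = 5(h+1)$, it follows from \eqref{eq:mu} that
\begin{equation}\label{eq:overlap}
\mu_j(2^Y\cap 2^{Y'}) \leq e^{-5(h+1)} \qquad \text{for all } j \leq h .
\end{equation}
We draw two conclusions.

First, let $F_a$ be the event that $\overline{A_a}$ is the only free set among the $2|J|$ sets $A_b$, $\overline{A_b}$ with $b \in J$. Condition on $\overline{A_a}$ being free. For $b \neq a$, each of $A_b$ and $\overline{A_b}$ is then free with probability at most $e^{-5(h(a,b)+1)}$, by \eqref{eq:cond} and \eqref{eq:overlap}. These bounds sum to at most $2\sigma$. Also, $\mu_0(2^{A_a}\cap 2^{\overline{A_a}}) = e^{-r/(60k)} < 1/2$, so by \eqref{eq:cond} the set $A_a$ is free with conditional probability at most $e^{-5}$. As $2\sigma+e^{-5} < 1/2$, we obtain from \eqref{eq:compl} that
\begin{equation}\label{eq:Fa}
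\mP(F_a) \geq \frac{p}{4}.
\end{equation}

Second, let $a_0 < a_1 < \dots < a_q$ be in $J$. Fix $1 \leq i \leq q$ and put $h = h(a_{i-1},a_i)$. Every $u < i$ has $h(a_u,a_i) \geq h$. Hence \eqref{eq:overlap} shows that for $j \leq h$ we have
$$
\mu_j\Big(2^{A_{a_i}}\cap\bigcup_{u<i}2^{A_{a_u}}\Big) \leq \sum_{h'\geq h}2^{h'}e^{-5(h'+1)} \leq \sigma .
$$
Applying \eqref{eq:cond} for $i = 1,\dots,q$ gives
$$
\mP(A_{a_0},\dots,A_{a_q} \text{ are free}) \leq p\prod_{i=1}^q e^{-5(h(a_{i-1},a_i)+1)} .
$$
The sum of the right-hand side over all $a_0 < \dots < a_q$ in $J$ is at most $|J|\,p\,\sigma^q$. Let $\xi = \xi(\cP)$ be the number of $a \in J$ for which $A_a$ is free. Put $\theta = 1/48$ and $\tau = e^{\theta}-1$. Then
\begin{equation}\label{eq:mgf}
\mE e^{\theta\xi}-1 = \sum_{q\geq 0}\tau^{q+1}\,\mE\binom{\xi}{q+1} \leq \frac{\tau p|J|}{1-\tau\sigma} \leq 2\theta p|J| .
\end{equation}

\medskip\noindent\emph{Step 3: the sets $I_t$.} For each $t \geq -1$ independently, let $\Pi_t$ consist of a Poisson number, with mean $1/(12p)$, of independent copies of $\cP$. For $t \geq 0$ put an $r$-set $A$ into $I_t$ if both of the following hold:
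\begin{itemize}
\item $\overline{A}$ is free for some member of $\Pi_t$;
\item $A$ is not free for any member of $\Pi_{t-1}$, $\Pi_t$ or $\Pi_{t+1}$.
\end{itemize}
Property 2 is immediate. For property 1, let $B \in I_{t'}$, and let $A$ be disjoint from $B$. Then $\overline{B}$ is free for some member of $\Pi_{t'}$, and so is its subset $A$. Hence $A \notin I_t$ whenever $|t-t'| \leq 1$.

For property 3, let $X$ be the sum of $\xi(\cP)$ over all members $\cP$ of $\Pi_{t-1}$, $\Pi_t$ and $\Pi_{t+1}$. Let $Z_a$ be the number of members of $\Pi_t$ for which $F_a$ holds. The events $F_a$ are pairwise disjoint, and each of them implies $\xi = 0$. By Poisson splitting, the variables $Z_a$ are independent of one another and of the members with $\xi > 0$. By \eqref{eq:Fa}, each $Z_a$ is Poisson with mean at least $\theta$.

Reveal the members with $\xi > 0$. At least $|J|-X$ of the sets $A_a$ satisfy the second condition in the definition of $I_t$, and each of these lies in $I_t$ if $Z_a > 0$. Therefore, by \eqref{eq:mgf},
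$$
\mP(A_a \notin I_t \text{ for all } a\in J) \leq \mE e^{-\theta(|J|-X)} = \exp\left(-\theta|J|+\frac{3}{12p}\left(\mE e^{\theta\xi}-1\right)\right) \leq e^{-\theta|J|/2}.
$$
Since $\theta/2 = 1/96$, this is the required bound.
\end{proof}

\section{Lower bounds}

Both lower bounds come from one statement. It follows the scheme of Saxton and Thomason~\cite{ST}, also used in~\cite{BulKup,InKup,Kosh}, in which random lists are tested against containers. We avoid the loss of a constant factor by taking a palette much larger than the lists and by averaging over the vertices with Jensen's inequality.

\begin{proposition}\label{general}
For all $0 < \eps < 1$ and $b \geq 1$ there is $D_0$ such that the following holds. Let $D \geq D_0$ and $D^{-b} \leq \rho \leq 2/3$, and let $G$ be a $(\rho N,D)$-supersaturated graph on $N$ vertices. Then
$$
\chi_L(G) \geq (1-\eps)\frac{\ln D}{\ln\frac{1}{1-\rho}} .
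$$
\end{proposition}

\subsection{Proof of Proposition \ref{general}}

\begin{proof}
Asymptotic notation in this proof refers to $D \to \infty$, and it is uniform in $\rho$ and $G$. Since $D \leq \rho N$, we may apply Lemma~\ref{containers} with $a = \rho N$ and $f = \frac{\rho N}{D}(1+b\ln D)$. We have $N/f \leq D^{b+1}$. So the members of the resulting collection $\cC$ have size at most $(1+o(1))\rho N$, and
$$
\ln|\cC| = O\left(\frac{\rho N\ln^2 D}{D}\right).
$$
Put
$$
K = \left\lfloor (1-\eps)\frac{\ln D}{\ln\frac{1}{1-\rho}}\right\rfloor, \qquad M = K\lceil\ln D\rceil .
$$
Then $1 \leq K \leq \rho^{-1}\ln D$. Give the vertices independent uniformly random $K$-subsets $L(v)$ of $[M]$ as lists.

Call a map $\varphi\colon [M]\to\cC$ \emph{compatible} if every vertex $v$ has a color $\gamma \in L(v)$ with $v \in \varphi(\gamma)$. A proper coloring from the lists yields a compatible map, because each color class lies in a member of $\cC$.

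Fix $\varphi$, and let $m_v$ be the number of colors $\gamma$ with $v \in \varphi(\gamma)$. The average of $m_v$ is at most $(1+o(1))\rho M$. The probability that $L(v)$ misses all of these $m_v$ colors is
$$
q_v = \binom{M-m_v}{K}\Big/\binom{M}{K} \geq \left(1-\frac{m_v}{M-K}\right)_+^K ,
$$
where $x_+ = \max\{x,0\}$. The right-hand side is a convex nonincreasing function of $m_v$, and $M-K = (1-o(1))M$. By Jensen's inequality,
$$
\sum_v q_v \geq N\big(1-(1+o(1))\rho\big)^K = N(1-\rho)^{(1+o(1))K} \geq ND^{-1+\eps/2}.
$$
The middle equality uses $\rho \leq 2/3$. Since the lists are independent, $\varphi$ is compatible with probability at most $\exp(-ND^{-1+\eps/2})$.

The number of maps $\varphi$ is $|\cC|^M = \exp\left(O(ND^{-1}\ln^4 D)\right)$. So for large $D$ there are lists for which no map is compatible. Hence $\chi_L(G) \geq K+1$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main_gnrs}}

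\begin{proof}
Fix $0 < \eps < 1$. Let $N = \binom{n}{r}$ and $\alpha = \binom{n-s-1}{r-s-1}$, and put
$$
\rho = (1+\eps)\frac{\alpha}{N} = (1+\eps)\binom{r}{s+1}\Big/\binom{n}{s+1}.
$$
If $|U| > \rho N$, then $|U|-\alpha \geq \eps|U|/2$. By Theorem~\ref{FF} and Lemma~\ref{supersat}, for large $n$ the graph is $(\rho N,D)$-supersaturated with
$$
D = \frac{2\eps^2\rho N}{16^{r-s+1}\binom{n}{s}} = \Theta(n^{r-2s-1}).
$$
Since $r-2s-1 \geq 1$, Proposition~\ref{general} applies with $b = s+2$. It gives
$$
\chi_L(G(n,r,s)) \geq (1-o(1))\frac{1-\eps}{1+\eps}\cdot\frac{r-2s-1}{\binom{r}{s+1}}\binom{n}{s+1}\ln n .
$$
Now let $\eps \to 0$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main_kg}}

\begin{proof}
Fix $0 < \eps < 1/3$. Let $N = \binom{n}{r}$ and $\lambda = \binom{n-r-1}{r-1}$, and put $\rho = (1+\eps)r/n \leq 2/3$. By Lemma~\ref{spectral}, the graph $G(n,r,0)$ is $(\rho N,\eps\lambda)$-supersaturated.

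Since $1 \leq r-1 \leq n-r-2$, we have $\lambda \geq n-r-1 \geq (n-1)/2$. Thus, for $n$ large in terms of $\eps$ alone, Proposition~\ref{general} applies with $D = \eps\lambda$ and $b = 2$, and also $\ln D \geq (1-\eps)\ln\lambda$. Finally,
$$
\ln\frac{1}{1-\rho} \leq \ln\frac{n}{n-r}+\frac{3\eps r}{n} \leq (1+3\eps)\ln\frac{n}{n-r}.
$$
Hence $\chi_L(G(n,r,0)) \geq \frac{(1-\eps)^2}{1+3\eps}\Phi(n,r)$ for all $n \geq n_0(\eps)$ and all $2 \leq r < n/2$.
\end{proof}

\section{Upper bounds}

\subsection{Proof of the upper bound in Theorem \ref{main_gnrs}}

\begin{proof}
As in~\cite{Kosh}, most colors receive a random maximum independent set and the others are kept in reserve. The argument of~\cite{Kosh} makes the number of uncolored vertices small. We only make their degrees small, which saves $s$ in the constant.

Fix $0 < \eps < 1$ and put
$$
c = r-2s-1+\eps, \qquad K = \left\lceil\frac{c}{1-\eps}\cdot\frac{\binom{n}{s+1}}{\binom{r}{s+1}}\ln n\right\rceil .
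$$
Consider arbitrary lists of size $K$. Each color, independently, becomes a \emph{reserve} color with probability $\eps$, and otherwise receives a uniformly random $(s+1)$-subset of $[n]$ as its \emph{center}. If $A$ contains the center of some color in $L(A)$, we give $A$ such a color. This partial coloring is proper, since two sets of the same color share at least $s+1$ elements.

For an $s$-set $S$ let $X_S$ be the number of uncolored sets containing $S$. Fix an integer $m > s/\eps$. We estimate $\mE X_S^m$. Take $r$-sets $A_1,\dots,A_m \supset S$, not necessarily distinct, and put
$$
W_i = S\cup A_1\cup\dots\cup A_{i-1}, \qquad j_i = |A_i\cap W_i| \in \{s,\dots,r\}.
$$
Let $\cT_i$ be the family of $(s+1)$-subsets of $A_i$ that are not contained in $W_i$. These families are pairwise disjoint. Since $\binom{j}{s+1} = \frac{j-s}{s+1}\binom{j}{s}$, we have
$$
|\cT_i| = \binom{r}{s+1}-\binom{j_i}{s+1} \geq \frac{r-j_i}{r-s}\binom{r}{s+1}.
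$$
If all $A_i$ are uncolored, then for each $i$ no color of $L(A_i)$ has its center in $\cT_i$. The probability of this is
$$
\prod_{\gamma}\Bigg(1-(1-\eps)\sum_{i\colon\gamma\in L(A_i)}\frac{|\cT_i|}{\binom{n}{s+1}}\Bigg) \leq \exp\Bigg(-(1-\eps)K\sum_{i=1}^m\frac{|\cT_i|}{\binom{n}{s+1}}\Bigg) \leq \prod_{i=1}^m n^{-c(r-j_i)/(r-s)},
$$
where $\gamma$ runs over all colors. Given $A_1,\dots,A_{i-1}$, there are at most $2^{mr}n^{r-j}$ choices of $A_i$ with $j_i = j$. As $r-s-c = s+1-\eps$, it follows that
$$
\mE X_S^m \leq \Bigg(2^{mr}\sum_{j=s}^r n^{(s+1-\eps)(r-j)/(r-s)}\Bigg)^m = O\left(n^{(s+1-\eps)m}\right).
$$
By Markov's inequality, $\mP(X_S > n^{s+1}) = O(n^{-\eps m}) = o(n^{-s})$.

So with probability $1-o(1)$ we have $X_S \leq n^{s+1}$ for every $S$. In that case the uncolored vertices induce a graph of maximum degree at most $\binom{r}{s}n^{s+1}$. By Chernoff's bound, with probability at least $1-n^re^{-\eps K/8} = 1-o(1)$ every list has at least $\eps K/2$ reserve colors. For large $n$ we have $\eps K/2 > \binom{r}{s}n^{s+1}$, so the coloring can be completed greedily with reserve colors. Thus $\chi_L(G(n,r,s)) \leq K$ for large $n$, and we let $\eps \to 0$.
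\end{proof}

\subsection{Proof of Theorem \ref{main_half}}

The lists may now be far shorter than the logarithm of the number of vertices, so a union bound over the vertices is of no use. Instead we make infinitely many attempts at a random coloring and let different vertices use different attempts, provided that adjacent vertices use equal or consecutive ones. This selection is made by the path construction from Lipschitz percolation, due to Dirr, Dondl, Grimmett, Holroyd and Scheutzow~\cite{Lip}. In our setting the failures within one attempt are dependent. We therefore extract sparse families from each path, much as one uses separated embeddings of binary trees in multiscale percolation arguments (see, for example,~\cite{Rath}).

\begin{proof}
Put $N = \binom{n}{r}$, $\Lambda = k\ln(en/k) \geq 1$ and $K = \lceil 4\cdot 10^7\Lambda\rceil$. Every vertex has $\binom{r+k}{k} \leq e^{\Lambda}$ neighbors. For every vertex $A$ and every $R \geq 1$ we also have
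\begin{equation}\label{eq:ball}
|\{B\colon \dist(A,B) \leq R\}| \leq 2\sum_{i\leq Rk}\binom{n}{i} \leq 2e^{R\Lambda}.
\end{equation}

Consider arbitrary lists of size $K$. For each color $\gamma$ take an independent copy $(I_t^\gamma)_{t\geq 0}$ of the sequence from Lemma~\ref{process}. A \emph{site} is a pair $(A,t)$, where $A$ is a vertex and the \emph{height} $t$ is a nonnegative integer. The site is \emph{bad} if $A \notin I_t^\gamma$ for all $\gamma \in L(A)$.

If $(A_a)_{a\in J}$ is sparse, then for each color $\gamma$ so is the subfamily of sets whose list contains $\gamma$. The sizes of these subfamilies sum to $K|J|$. So by property 3,
\begin{equation}\label{eq:bad}
\mP\big((A_a,t) \text{ is bad for all } a \in J\big) \leq e^{-K|J|/96}.
\end{equation}

\medskip\noindent\emph{Step 1: paths.} A \emph{path} is a finite sequence of sites that starts at height $0$ and makes steps of two kinds:
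\begin{itemize}
\item an \emph{up-step} from $(A,t)$ to $(A,t+1)$, allowed only if $(A,t)$ is bad;
\item a \emph{down-step} from $(A,t)$ to $(B,t-1)$, where $t \geq 1$ and $B$ is adjacent to $A$.
\end{itemize}
A single site at height $0$ counts as a path.

Suppose that for some $H$ no path ends at height $H$. Then all paths stay below $H$, and we can define $g(A)$ as the largest $t$ for which some path ends at $(A,t)$. By maximality, the site $(A,g(A))$ is not bad. So we can give $A$ a color $\gamma \in L(A)$ with $A \in I^\gamma_{g(A)}$. If $A$ and $B$ are adjacent, then $g(B) \geq g(A)-1$, by a down-step or trivially if $g(A) = 0$. By symmetry $|g(A)-g(B)| \leq 1$, and property 1 shows that the coloring is proper.

It remains to prove that the probability that some path ends at height $H$ tends to zero as $H \to \infty$.

\medskip\noindent\emph{Step 2: the record of a path.} Fix a path that ends at height $H$. We move a pointer along it from the first position to the last, and we build sequences $S_0,S_1,\dots$ of vertices. These sequences are initially empty, and their entries are numbered from $0$. Suppose that the pointer is at a position occupied by the site $(A,t)$, and that this is not the last position.
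\begin{itemize}
\item If the next step is a down-step, the pointer follows it. We call this a \emph{down-move}.
\item If the next step is an up-step, append $A$ to $S_t$. Let $i$ be the new length of $S_t$, let $2^h$ be the largest power of two dividing $i$, and let $Q$ consist of the last $2^h$ entries of $S_t$. Consider all up-steps $(A',t)\to(A',t+1)$ of the path such that $A'$ is within distance $R_h$ of a member of $Q$. The next step is one of them. Move the pointer to the end of the last one. We call this an \emph{up-move of rank $h$} from height $t$.
\end{itemize}
Each move takes the pointer strictly forward, so it reaches the last position. Each move also changes the height by exactly one. Thus, if there are $m$ up-moves, then $m \geq H$, there are $m-H$ down-moves, and $\sum_t|S_t| = m$. For every entry $A$ of $S_t$ the site $(A,t)$ is bad.

We claim that every $S_t$ is sparse. Let $a < b$ be indices of entries of $S_t$, and put $h = h(a,b)$ and $i = 2^h\lfloor b/2^h\rfloor$. Then $i$ is an odd multiple of $2^h$, and $i-2^h \leq a < i \leq b$. So the move at which $S_t$ reached length $i$ had rank $h$, and its set $Q$ included entry $a$. That move passed every up-step from height $t$ whose vertex is within distance $R_h$ of entry $a$. Entry $b$ comes from a later up-step from height $t$. Hence it is at distance more than $R_h$ from entry $a$, as claimed.

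The \emph{record} of the path is the sequence of sites visited by the pointer. It determines all the sequences $S_t$.

\medskip\noindent\emph{Step 3: counting records.} We bound the number of sequences that can arise, for some set of bad sites, as a record with $m$ up-moves. There are $N$ choices for the first site. There are at most $2^{2m}$ choices for the pattern of up-moves and down-moves, and this pattern determines all heights and ranks. Given the earlier part of the record, a down-move has at most $e^{\Lambda}$ possible outcomes. By \eqref{eq:ball}, an up-move of rank $h$ has at most
$$
2^{h+1}e^{R_h\Lambda} \leq e^{2R_h\Lambda}
$$
possible outcomes. At most $|S_t|/2^h$ up-moves from height $t$ have rank $h$, and
$$
\sum_{h\geq 0}2^{-h}R_h = 1200\cdot 52 = 62400 .
$$
Hence the number of such records is at most
$$
N\cdot 2^{2m}\cdot e^{\Lambda m}\cdot e^{124800\,\Lambda m} \leq N e^{130000\,\Lambda m}.
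$$

Fix one of these records. Its sequences $S_t$ are sparse, and some residue class of heights modulo $3$ carries at least $m/3$ of their entries. By property 2 and \eqref{eq:bad}, all the corresponding sites are bad with probability at most $e^{-Km/288} \leq e^{-138000\,\Lambda m}$. Therefore
$$
\mP(\text{some path ends at height } H) \leq N\sum_{m\geq H}e^{-8000\,\Lambda m},
$$
which tends to zero as $H \to \infty$.
\end{proof}

\subsection{Proof of the upper bounds in Theorem \ref{main_kg}}

\begin{proof}
Put $k = n-2r$ and $\lambda = \binom{n-r-1}{r-1} = \binom{r+k-1}{k}$. We use the estimates
\begin{equation}\label{eq:lambda}
\left(\frac{n}{r}-1\right)^{r-1} \leq \lambda \leq \left(\frac{2en}{r}\right)^{r-1}, \qquad \lambda \geq \left(\frac{r}{k}\right)^k, \qquad \ln\frac{n}{n-r} \leq \frac{2r}{n} < 1 .
\end{equation}

If $r \geq 60k$, then $en/k \leq 9r/k \leq (r/k)^2$. So $k\ln(en/k) \leq 2\ln\lambda \leq 2\Phi(n,r)$, and Theorem~\ref{main_half} gives $\chi_L(G(n,r,0)) = O(\Phi(n,r))$.

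If $r < 60k$, then $n/r > 2+1/60$. By \eqref{eq:lambda},
$$
\Phi(n,r) \geq \frac{n}{4}\ln\left(\frac{n}{r}-1\right) = \Omega\left(n\ln\frac{en}{r}\right),
$$
and Theorem~\ref{old_up} gives the same conclusion.

Finally, let $r = o(n)$. Then $\ln\frac{n}{n-r} = (1+o(1))\frac{r}{n}$, and \eqref{eq:lambda} yields
$$
\Phi(n,r) = (1+o(1))\frac{r-1}{r}\,n\ln\frac{n}{r}.
$$
Fix $0 < \eps < 1$. For $r \geq 1/\eps$, Theorem~\ref{old_up} gives $\chi_L(G(n,r,0)) \leq (1+o(1))\Phi(n,r)/(1-\eps)$. For each of the finitely many values $2 \leq r < 1/\eps$, Theorem~\ref{main_gnrs} with $s = 0$ gives $\chi_L(G(n,r,0)) = (1+o(1))\Phi(n,r)$. Letting $\eps \to 0$ completes the proof.
\end{proof}

\end{document}
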